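# Beyond the monogenic hull: optimal extension domains for the Cauchy–Fueter operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salač proved that monogenic functions on $U\subset\mathbb H^n$ extend holomorphically to an explicit set $\mathcal H(U)\subset\mathbb C^{4n}$. For $n\ge2$ we prove a stronger extension theorem. It gives the exact envelope of every circular domain and every rigid domain. For every bounded domain with $C^2$ boundary, a Levi condition decides whether Salač's hull is optimal; whenever it is not, our theorem continues all monogenic functions beyond it. We deduce a Lewy extension theorem and a negative answer to the quaternionic Levi problem. The results hold for all the $m$-Cauchy–Fueter operators, $m\ge0$.

## 1. Introduction

Throughout, $n\ge2$ and $m\ge0$ are fixed, and a domain is a connected open set. Let $V=\mathbb H^n$, a right $\mathbb H$-module, and let $V_{\mathbb C}=\{x+\sqrt{-1}\,y:x,y\in V\}$. Let $\mathbb S$ be the sphere of unit imaginary quaternions. For $q\in\mathbb S$, write $V_q$ for $V$ with the complex structure $x\mapsto xq$. The map
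$$p_q:V_{\mathbb C}\to V_q,\qquad p_q(x+\sqrt{-1}\,y)=x+yq,$$
is complex linear. The *monogenic hull* of a domain $U\subset V$ is
$$\mathcal H(U)=\{Z:\ p_qZ\in U\text{ for all }q\in\mathbb S\}.$$
Let $\mathcal H_0(U)$ be its component containing $U$. Only this component is relevant to analytic continuation from $U$.

We study $m$-regular functions, the solutions of the $m$-Cauchy–Fueter system recalled in §2. The monogenic functions are the case $m=1$.

### Previous results

Salač [S] proved that every monogenic function on $U$ extends holomorphically to $\mathcal H(U)$. In one quaternionic variable this is the classical harmonic hull, and it is optimal [EX, S]. For $n\ge2$, optimality is left open in [S].

Other known extension results are the Hartogs theorem [P, W1], the Hartogs–Bochner theorem [MPT, W2], and propagation of extendability along a quaternionic disc in the boundary [BFP]. In the opposite direction, Wang [W3] proved that linearly convex domains are domains of $m$-regularity.

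Two further statements are announced without proof in [S]: that $U$ is a domain of monogenicity if and only if it has a smooth $\mathbb H$-plurisubharmonic exhaustion, and if and only if $\mathcal H(U)$ is a domain of holomorphy. We use $\mathbb H$-plurisubharmonic in its standard sense: subharmonic on every quaternionic line $x+y\mathbb H$. We show that both statements are false.

### New results

A domain is *circular with centre $a$* if it contains $a$ and is invariant under $x\mapsto a+(x-a)u$ for all unit quaternions $u$. It is *limit-circular* if it is an increasing union of circular domains, whose centres may vary. Write $x=(x_1,x')\in\mathbb H\times\mathbb H^{n-1}$. By Lemma 4.1, every *rigid* domain
$$U_g=\{\operatorname{Re}x_1+g(x')<0\},\qquad g\text{ continuous},$$
is limit-circular.

For compact $C\subset V$, let $\widehat C^{\,q}$ be its polynomial hull in $V_q$. For open $D$, let $\widehat D^{\,q}$ be the union of the hulls of its compact subsets. Define
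$$\mathcal E(D)=\{Z\in V_{\mathbb C}:\ p_qZ\in\widehat D^{\,q}\text{ for all }q\in\mathbb S\}\ \supset\ \mathcal H(D).$$

A domain $\Omega$ is the *domain of existence* of a holomorphic map $f$ on $\Omega$ if no holomorphic map on a domain $\Omega'\not\subset\Omega$ agrees with $f$ on a nonempty open set.

**Theorem A.** *Let $U\subset V$ be a domain.*

1. *Every $m$-regular function $f$ on $U$ extends holomorphically to $\mathcal H_0(U)$. For every limit-circular $D\subset U$, the set $\mathcal E(D)$ is a domain, and $f|_D$ extends holomorphically to it.*
2. *If $U$ is limit-circular, then $\mathcal E(U)$ is the domain of existence of some $m$-regular function. Thus $\mathcal E(U)$ is the exact envelope of $U$.*
3. *There is a circular $U$ for which some holomorphic function on $\mathcal H(U)$ does not extend to $\mathcal E(U)$.*

Part 3 shows that Theorem A does not follow from Salač's theorem by passing to the envelope of holomorphy.

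For a real $C^2$ function $\rho$ with Hessian $\rho''$, put
$$L_q\rho_x(v)=\rho''_x(v,v)+\rho''_x(vq,vq),\qquad H_x\rho=\{v:\ d\rho_x(v\mathbb H)=0\}.$$

**Theorem B.** *Let $U$ be a bounded domain with $C^2$ boundary and defining function $\rho$. The following are equivalent.*

* (a) *$\mathcal H_0(U)$ is the domain of existence of some $m$-regular function.*
* (b) *$\mathcal H_0(U)$ is a domain of holomorphy.*
* (c) *$\mathcal E(D)\subset\mathcal H(U)$ for every circular $D\subset U$.*
* (d) *$L_q\rho_x\ge0$ on $H_x\rho$ for all $x\in\partial U$ and all $q\in\mathbb S$.*

So for these domains, either Theorem A continues every $m$-regular function beyond Salač's hull, or that hull is optimal.

Extension across the real boundary is governed by the same forms, with a different quantifier on $q$.

**Theorem C.** *Let $U$ have a $C^2$ defining function $\rho$ near $x\in\partial U$.*

1. *Suppose that for every $q$ the form $L_q\rho_x$ takes a negative value on $H_x\rho$. Then there is a ball $B$ about $x$ such that every $m$-regular function on $U$ extends to $U\cup B$.*
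2. *Suppose that for some $q$ the form $L_q\rho_x$ is positive definite on $H_x\rho$. Then, for a small ball $B$ about $x$, some $m$-regular function on $U\cap B$ tends to infinity at $x$.*

**Theorem D.** *There is a bounded domain $U\subset\mathbb H^n$ with smooth boundary such that:*

1. *$U$ has a smooth strictly $\mathbb H$-plurisubharmonic exhaustion;*
2. *every boundary point is the centre of a ball $B$ such that some $m$-regular function on $U\cap B$ cannot be continued across any point of $\partial(U\cap B)$;*
3. *all $m$-regular functions on $U$ extend to one strictly larger domain in $\mathbb H^n$.*

Hence being a domain of monogenicity is not a local property. We do not claim a formula for the envelope of an arbitrary domain.

The proof of Theorem A follows H. Cartan's treatment of circled domains [C], with the averaging formula (4) as the new ingredient. The implication (d)⇒(a) uses the Penrose transform and the idea of Andreotti and Norguet [AN] of integrating cohomology classes over cycles. The convexity of twistor space that it relies on was observed for small balls in [AS].

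## 2. Preliminaries

Identify $\mathbb C$ with $\mathbb R+\mathbb Ri$, $V_i$ with $\mathbb C^{2n}$, and $\mathbb H$ with $\mathbb C^2$ through $u=u_0+ku_1$. For $Z=x+\sqrt{-1}\,y$ put $Z\cdot u=xu+yui$. This pairing is $\mathbb C$-bilinear, and
$$Z\cdot u=(p_qZ)\,u,\qquad q=uiu^{-1}\quad(u\neq0).\tag{1}$$
As in [S], it identifies $V_{\mathbb C}$ with the complex matrices $(z_{Ab})$, where $1\le A\le2n$ and $b=0,1$. Put $\partial_{Ab}=\partial/\partial z_{Ab}$. These are also constant complex vector fields on $V$.

A map $f=(f_0,\dots,f_m)$, smooth on an open subset of $V$ or holomorphic on an open subset of $V_{\mathbb C}$, is *$m$-regular* if, for all $A$ and $B$,
$$\begin{aligned}\partial_{A0}f_{r+1}&=\partial_{A1}f_r\quad(0\le r<m)&&\text{when }m\ge1,\\ \partial_{A0}\partial_{B1}f_0&=\partial_{A1}\partial_{B0}f_0&&\text{when }m=0.\end{aligned}$$
Holomorphic extensions to connected sets satisfy the same equations, by the identity theorem. The maps $x\mapsto Mx+a$ with $M\in GL(n,\mathbb H)$ preserve $m$-regularity and circularity, and commute with $\mathcal H$ and $\mathcal E$. We need two further facts.

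**Harmonicity on lines.** Each component of an $m$-regular function is $0$-regular. Indeed, $\partial_{A0}\partial_{B1}f_r$ equals $\partial_{A0}\partial_{B0}f_{r+1}$ if $r<m$, and $\partial_{A1}\partial_{B1}f_{r-1}$ if $r>0$. Both expressions are symmetric in $A,B$.

The complexification of a line $x+y\mathbb H$ is parametrized by $W\mapsto x+YW$, where $Y$ is the matrix of $y$ and $W$ is a $2\times2$ matrix. The Laplacian in the parameter is
$$4\det(\partial/\partial W)=4\sum_{A,B}Y_{A0}Y_{B1}(\partial_{A0}\partial_{B1}-\partial_{A1}\partial_{B0}).$$
So the components are harmonic on every quaternionic line. In particular they are harmonic, hence real analytic.

**Plane waves.** For $u\ne0$ and $G$ holomorphic, the chain rule shows that
$$f_r(Z)=u_0^{m-r}u_1^r\,G(Z\cdot u)\tag{2}$$
is $m$-regular. By (1), for each $q$ there is therefore a unit vector $e_q\in\mathbb C^{m+1}$ such that $(G\circ p_q)\,e_q$ is $m$-regular whenever $G$ is holomorphic on an open subset of $V_q$.

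Below, $dq$ and $du$ denote the invariant probability measures on $\mathbb S$ and on the unit quaternions.

**Lemma 2.1.** *A smooth function $h$ on $U$ that is harmonic on quaternionic lines extends holomorphically to $\mathcal H_0(U)$.*

*Proof.* The formula
$$\tilde h(x+\sqrt{-1}\,y)=\int_{\mathbb S}\Big[h(x+yq)+dh_{x+yq}(yq)+\sqrt{-1}\,dh_{x+yq}(y)\Big]\,dq$$
defines a real analytic function on $\mathcal H(U)$. Near $U$, the function $h$ has a holomorphic extension, still written $h$. For small $y$, the function
$$(t,\xi)\mapsto h(x+y\xi+\sqrt{-1}\,ty),\qquad t\in\mathbb R,\ \xi\in\operatorname{Im}\mathbb H,\ |t|,|\xi|<2,$$
solves the wave equation. Kirchhoff's formula for its value at $(1,0)$ says that $h=\tilde h$ near $U$. The Cauchy–Riemann equations for $\tilde h$ then hold on all of $\mathcal H_0(U)$ by real analyticity. ∎

The next lemma is the usual Cartan–Thullen argument.

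**Lemma 2.2.** *Let $\Omega$ be a domain in a complex vector space, and let $\mathcal F$ be a closed linear space of vector-valued holomorphic functions on $\Omega$. Suppose that for each compact $K\subset\Omega$ there is a compact $K'\subset\Omega$ with this property: for each $Z\in\Omega\setminus K'$ there are $f_s\in\mathcal F$ with $\sup_K|f_s|\to0$ and $f_s(Z)\not\to0$.*

*Then $\Omega$ is the domain of existence of some $f\in\mathcal F$, and this $f$ does not even have a real analytic continuation beyond $\Omega$.*

*Proof.* Consider the countably many components $W$ of the sets $B\cap\Omega$, where $B$ is a rational ball meeting $\partial\Omega$. None is relatively compact in $\Omega$.

If a closed set $\{f\in\mathcal F:\sup_W|f|\le M\}$ had an interior point, we would have $\sup_W|f|\le\text{const}\cdot\sup_K|f|$ on $\mathcal F$ for some compact $K$. This would force $W\subset K'$, which is impossible. By Baire's theorem, some $f\in\mathcal F$ is unbounded on every $W$.

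A continuation to $\Omega'\not\subset\Omega$ would agree with $f$ on a component $W'$ of $\Omega\cap\Omega'$. This component has a boundary point in $\Omega'\cap\partial\Omega$. Take a rational ball $B\Subset\Omega'$ containing that point. Some component $W$ of $B\cap\Omega$ lies in $W'$, so $f$ is bounded on $W$, a contradiction. ∎

## 3. Proof of Theorem A

### The geometry of $\mathcal E(D)$

For compact $C$, put $\mathcal E(C)=\{Z:p_qZ\in\widehat C^{\,q}\text{ for all }q\}$. This set is compact, because $p_iZ$ and $p_{-i}Z$ determine $Z$.

Let $D$ be circular with centre $0$. Exhaust it by compact sets $C_s\subset\operatorname{int}C_{s+1}$ invariant under the unit quaternions. Right multiplication by a unit $u$ is a complex linear isomorphism $V_{uiu^{-1}}\to V_i$. So (1) gives
$$p_{uiu^{-1}}Z\in\widehat{C_s}^{\,uiu^{-1}}\iff Z\cdot u\in\widehat{C_s}^{\,i}.\tag{3}$$
Hulls commute with translations, so $\widehat{C_s}^{\,i}\subset\operatorname{int}\widehat{C_{s+1}}^{\,i}$. By (3) and compactness of the unit sphere,
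$$\mathcal E(C_s)\subset\operatorname{int}\mathcal E(C_{s+1}),\qquad \mathcal E(D)=\bigcup_s\mathcal E(C_s).$$
By the maximum principle, the hull of a circle-invariant set is star-shaped. Hence $\mathcal E(D)$ is open and star-shaped about the centre of $D$. By translation, the same holds for any centre.

Now let $D=\bigcup D_s$ be an increasing union of circular domains. For fixed $Z$, the sets $\{q:p_qZ\in\widehat{D_s}^{\,q}\}$ increase with $s$, and they are open by (3). Compactness of $\mathbb S$ gives $\mathcal E(D)=\bigcup\mathcal E(D_s)$. So $\mathcal E(D)$ is a domain, and each of its compact subsets lies in $\mathcal E(C)$ for some compact $C\subset D$.

### Part 1

The first assertion is Lemma 2.1. For the second, it suffices to treat a circular $D$ with centre $0$. Let $h$ be a component of $f$, with homogeneous expansion $\sum h_\nu$ at $0$.

Put $\chi_\nu(e^{q\theta})=\sin((\nu+1)\theta)/\sin\theta$. Then $(\nu+1)\chi_\nu$ is the zonal harmonic of degree $\nu$ on $S^3$ with pole $1$. For small $x$, the function $u\mapsto h(xu)$ is harmonic near the closed unit ball. Therefore
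$$h_\nu(x)=(\nu+1)\int h(xu)\chi_\nu(u)\,du .$$
Both sides are real analytic on $D$, so this holds throughout $D$. For every invariant compact $C\subset D$ we get
$$\sup_C|h_\nu|\le(\nu+1)^2\sup_C|h|.$$

Apply the same formula to $h_\nu$ itself. Write $u=e^{q\theta}$ with $0\le\theta\le2\pi$, so that $du=\pi^{-1}\sin^2\theta\,d\theta\,dq$. This gives
$$h_\nu(x)=\frac{\nu+1}{2\pi}\int_{\mathbb S}\int_0^{2\pi}h_\nu(xe^{q\theta})\big(\cos\nu\theta-\cos(\nu+2)\theta\big)\,d\theta\,dq.$$
The second cosine contributes nothing, because $h_\nu(xe^{q\theta})$ is a trigonometric polynomial of degree at most $\nu$. By the symmetry $(q,\theta)\mapsto(-q,-\theta)$, we may replace $\cos\nu\theta$ by $e^{-\sqrt{-1}\nu\theta}$. Now
$$h_{\nu,q}(x)=\frac1{2\pi}\int_0^{2\pi}h_\nu(xe^{q\theta})e^{-\sqrt{-1}\nu\theta}\,d\theta$$
is the part of $h_\nu$ of bidegree $(\nu,0)$ on $V_q$. It is thus a holomorphic polynomial on $V_q$, and $\sup_C|h_{\nu,q}|\le\sup_C|h_\nu|$. We obtain
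$$h_\nu(Z)=(\nu+1)\int_{\mathbb S}h_{\nu,q}(p_qZ)\,dq\qquad(Z\in V_{\mathbb C}),\tag{4}$$
since both sides are holomorphic and agree on $V$. By the definition of polynomial hulls,
$$\sup_{\mathcal E(C)}|h_\nu|\le(\nu+1)^3\sup_C|h|.$$

Every compact $K\subset\mathcal E(D)$ satisfies $tK\subset\mathcal E(C)$ for some $t>1$ and some invariant compact $C\subset D$. Then $\sup_K|h_\nu|=O(\nu^3t^{-\nu})$. Hence $\sum h_\nu$ converges locally uniformly on $\mathcal E(D)$. Its sum equals $h$ near $0$, and therefore on $D$.

### Part 2

Given a compact $K\subset\mathcal E(U)$, choose a compact $C\subset U$ with $K\subset K':=\mathcal E(C)$. If $Z\notin K'$, there are $q$ and a holomorphic polynomial $G$ on $V_q$ with $G(p_qZ)=1>\sup_C|G|$. The $m$-regular functions $(G\circ p_q)^se_q$ tend to $0$ uniformly on $K$ and have norm $1$ at $Z$. Apply Lemma 2.2.

### Part 3

In $\mathbb H^2\subset V$, let
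$$C=\{(su,tu):\ s,t\in\mathbb R,\ s^2+t^2=1,\ u\in\mathbb H,\ |u|\le1\}.$$
Let $F$ be the holomorphic extension of the real polynomial
$$\langle x_1,1\rangle\langle x_2,k\rangle-\langle x_1,k\rangle\langle x_2,1\rangle.$$
It vanishes on the complexification of each line $(s,t)\mathbb H$ with $s,t$ real.

We claim that $F(Z)=0$ whenever $Z=x+\sqrt{-1}\,y$ satisfies $p_qZ\in C$ for all $q$. If $x,y$ were $\mathbb H$-independent, then $q\mapsto(x+yq)\mathbb H$ would inject $\mathbb S$ continuously into the circle $\mathbb{RP}^1$, which is impossible. So $x$ and $y$ lie in one quaternionic line. Unless $Z=0$, that line contains a nonzero point of $C$, and so has the form $(s,t)\mathbb H$. This proves the claim.

By compactness, $|F|<1/16$ on $\mathcal H(U)$ when $U$ is a sufficiently small $\varepsilon$-neighbourhood of $C$. Such a $U$ is circular.

The set $C$ contains the torus $\{|z_1+iz_2|=|z_1-iz_2|=1\}$ in $\mathbb C^2\subset\mathbb H^2$. So $\widehat C^{\,i}$ contains the ball of radius $1/\sqrt2$ in $\mathbb C^2$. The point
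$$Z^*=\tfrac14\big[(1,-k)-\sqrt{-1}\,(i,j)\big]$$
satisfies $Z^*\cdot u=\frac12(u_0,u_1)$. By (3), $Z^*\in\mathcal E(U)$. Since $F(Z^*)=-1/16$, the function $1/(1+16F)$ is holomorphic on $\mathcal H(U)$ and does not extend to $\mathcal E(U)$. ∎

## 4. Rigid domains and the necessity of the Levi condition

**Lemma 4.1.** *Let $g:\mathbb H^{n-1}\to\mathbb R$ be continuous.*

1. *$U_g$ is an increasing union of circular domains $D\Subset U_g$ with centres of the form $(-R,0)$, $R>0$.*
2. *If $\int_0^{2\pi}g(ve^{q\theta})\,d\theta<0$ for some $v$, then $0\in\widehat{U_g}^{\,q}$.*

*Proof.* (1) Let $\rho_0=\operatorname{Re}x_1+g(x')$, let $C\subset U_g$ be compact, and let $a=(-R,0)$. For $x\in C$ and $|u|\le1$,
$$\rho_0\big(a+(x-a)u\big)=\rho_0(xu)-R(1-\operatorname{Re}u).$$
The term $\rho_0(xu)$ is bounded, and it is negative for $u$ near $1$, uniformly in $x$. So the right side is negative everywhere once $R$ is large. A small $\varepsilon$-neighbourhood of $\{a+(x-a)u:x\in C,\ |u|\le1\}$ is then a circular domain $D$ with $C\subset D\Subset U_g$. Iterating gives the required exhaustion.

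(2) By Fejér's theorem there is a polynomial $b$ over $\mathbb R+\mathbb Rq$ with $b(0)=0$ and $\operatorname{Re}b(\zeta)+g(v\zeta)<0$ for $\zeta=e^{q\theta}$. The disc $\zeta\mapsto(b(\zeta),v\zeta)$ is holomorphic in $V_q$. Its centre is $0$ and its boundary lies in $U_g$. ∎

**Lemma 4.2.** *Let $U$ have $C^2$ boundary near $0\in\partial U$. Let $D$ be circular with centre $a$. Suppose that $0\in\mathcal E(D)$ and $D\cup[a,0)\subset U$. Then, for a small ball $B\subset V$ about $0$, every $m$-regular $f$ on $U$ extends to $U\cup B$.*

*Proof.* The extension of $f|_D$ is defined on $\mathcal E(D)$, which contains the segment $[a,0]$. By analytic continuation it agrees with $f$ near $[a,0)$. Choose $B\subset\mathcal E(D)$ so small that $U\cap B$ is connected. The two functions then agree on $U\cap B$. ∎

**Scaling.** Near a $C^2$ boundary point, an affine change of coordinates lets us assume that the point is $0$ and that $d\rho$ there is the linear form $\operatorname{Re}x_1$. Then $H_0\rho=\{x_1=0\}$. Let $Q(x')$ be the quadratic Taylor term of $\rho(0,x')$. Put
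$$\Lambda_\varepsilon(x_1,x')=(\varepsilon^2x_1,\varepsilon x'),\qquad U^\varepsilon=\Lambda_\varepsilon^{-1}U.$$
As $\varepsilon\to0$, the functions $\varepsilon^{-2}\rho\circ\Lambda_\varepsilon$ converge locally uniformly to $\varrho:=\operatorname{Re}x_1+Q(x')$. Consequently, for small $\varepsilon$:

* $U^\varepsilon$ contains any given compact subset of $U_Q$;
* $U^\varepsilon$ contains any given segment $[(-R,0),0)$;
* $U^\varepsilon$ omits $0$, and omits any given point where $\varrho>0$.

At the origin, $L_q\rho(0,v)=2\big(Q(v)+Q(vq)\big)$. This is four times the mean of $Q(ve^{q\theta})$.

**Proof of Theorem C(1).** By Lemma 4.1(2), $0\in\mathcal E(U_Q)$. Hence $0\in\mathcal E(D)$ for some circular $D\Subset U_Q$ with centre $(-R,0)$. Apply Lemma 4.2 to $U^\varepsilon$ for small $\varepsilon$. ∎

**Theorem B: (a) implies (b) and (c).** The first implication is immediate. The second follows from Theorem A(1) and the definition of a domain of existence. ∎

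**Theorem B: (c) implies (d).** Suppose (d) fails. In the coordinates above, $Q(v)+Q(vq_0)<0$ for some $v$ and $q_0$. Let $Z=(-1-\sqrt{-1}\,q_0,\,0)$. For $q\ne q_0$ we have
$$\varrho(p_qZ)=-1+\langle q,q_0\rangle<0.$$
Also $p_{q_0}Z=0\in\widehat{U_Q}^{\,q_0}$, by Lemma 4.1(2). So $Z\in\mathcal E(D)$ for some circular $D\Subset U_Q$. For small $\varepsilon$ we have $D\subset U^\varepsilon$. But $Z\notin\mathcal H(U^\varepsilon)$, since $p_{q_0}Z=0$. Thus (c) fails. ∎

**Theorem B: (b) implies (d).** Suppose (d) fails, and take $v,q_0$ as above. For $\zeta=s+\sqrt{-1}\,t$ write $\zeta_q=s+tq$. After rescaling $v$,
$$Q(v\zeta_{q_0})=-|\zeta|^2+\operatorname{Re}(b\zeta^2)$$
for some $b\in\mathbb C$. For $-1\le\mu\le\frac12$, consider the holomorphic discs in $V_{\mathbb C}$
$$Z_\mu(\zeta)=\big(\mu-R-b\zeta^2-\sqrt{-1}\,Rq_0,\ \ \zeta v\big),\qquad|\zeta|\le1,$$
where complex scalars act through $\sqrt{-1}$. Then
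$$\varrho(p_qZ_\mu(\zeta))=\mu-|\zeta|^2+\Big[Q(v\zeta_q)-Q(v\zeta_{q_0})-R\big(1-\langle q,q_0\rangle\big)\Big].$$
Fix $R$ so large that the bracket is at most $\frac14$ for all $q$ and $\zeta$.

Then $\mathcal H(U_Q)$ contains the boundaries of all the discs and the whole disc $Z_{-1}$. It also contains the segment from $Z_{-1}(0)$ to the real point $(-1-R,0)$, along which $\varrho\circ p_q\le-1$. The union of these sets is compact and connected, so it lies in $\mathcal H_0(U^\varepsilon)$ for small $\varepsilon$.

On the other hand, $\varrho(p_{q_0}Z_{1/2}(0))=\frac12$, so $Z_{1/2}(0)\notin\mathcal H(U^\varepsilon)$. This violates the continuity principle for domains of holomorphy. Thus (b) fails. ∎

## 5. Sufficiency of the Levi condition

### 5.1. The Penrose transform

Let
$$T=\{[u:w]\in\mathbb P(\mathbb C^2\oplus V_i):u\ne0\},\qquad N=\dim T=2n+1.$$
The map $\tau:T\to V$, $\tau[u:w]=wu^{-1}$, is smooth and proper. Each $Z\in V_{\mathbb C}$ defines a projective line $\ell_Z=\{[u:Z\cdot u]\}$. By (1), $\tau(\ell_Z)=\{p_qZ:q\in\mathbb S\}$. So $Z\in\mathcal H(U)$ exactly when $\ell_Z\subset\tau^{-1}U$.

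Put $\vartheta=(u_0^{m-r}u_1^r)_{r=0}^m\,(u_0\,du_1-u_1\,du_0)$. For a smooth $(0,1)$-form $\alpha$ with values in $\mathcal O(-m-2)$ on an open set $X\subset T$, define
$$P\alpha(Z)=\int_{\ell_Z}\alpha\wedge\vartheta\qquad(\ell_Z\subset X).$$
If $\bar\partial\alpha=0$, then $P\alpha$ is holomorphic and $m$-regular. We recall why.

Holomorphy holds because $([u],Z)\mapsto[u:Z\cdot u]$ is holomorphic and integration over $\mathbb P^1$ commutes with $\bar\partial$. For the equations, use the chart $[1+k\lambda:w]$ and write $\alpha=a_0\,d\bar\lambda+\sum a_A\,d\bar w_A$. Then
$$(P\alpha)_r=\int\lambda^r\,\mathsf b\;d\bar\lambda\wedge d\lambda,\qquad \mathsf b=a_0+\sum_Aa_A\bar z_{A1},$$
with the coefficients evaluated at $w_A=z_{A0}+\lambda z_{A1}$. The identity $\partial_{A1}\mathsf b=\lambda\,\partial_{A0}\mathsf b$ gives the equations, including the case $m=0$.

### 5.2. Convexity of twistor space

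Write $\operatorname{Lev}$ for the Levi form on $T$.

**Lemma 5.1.** *Let $\phi$ be $C^2$ near $x$, with $d\phi_x\ne0$ and $L_q\phi_x$ positive definite on $H_x\phi$. Put $\Phi=\phi\circ\tau$ and $p=[u:xu]$, where $q=uiu^{-1}$ and $|u|=1$. For large $t$, the form $\operatorname{Lev}\Phi+t|\partial\Phi|^2$ at $p$ is positive definite on a complex hyperplane.*

*Proof.* The automorphism $[u':w]\mapsto[uu':w+xuu']$ of $T$ covers $y\mapsto x+yu^{-1}$. Using it, we may assume $x=0$, $q=i$ and $p=[1:0]$. In the chart above,
$$\tau=w-wk\lambda+O(|w||\lambda|^2).$$
Write $d\phi_0=2\operatorname{Re}l$ with $l$ complex linear on $V_i$. Then $l'(w)=\overline{l(wk)}$ is also complex linear, and $H_0\phi=\ker l\cap\ker l'$. Taylor's formula gives $\partial\Phi_p=l(w)$ and
$$\operatorname{Lev}\Phi_p(\lambda,w)=\tfrac14L_i\phi_0(w)-2\operatorname{Re}\big(\lambda\,\overline{l'(w)}\big).$$
On the hyperplane $\lambda=-t\,l'(w)$, the form in the statement equals
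$$\tfrac14L_i\phi_0(w)+2t|l'(w)|^2+t|l(w)|^2.$$
This is positive definite for large $t$. ∎

**Lemma 5.2.** *Under condition (d), $X=\tau^{-1}U$ has a smooth exhaustion $\Phi$ whose Levi form has at least $N-1$ positive eigenvalues outside a compact set.*

*Proof.* The distance $\delta$ to $\partial U$ is $C^2$ in an inner collar. Fix $x$ in the collar. Let $\mathbf n$ be the outer unit normal at the nearest boundary point, and let $S$ be the Hessian of $-\delta$ at that point. By [GT, Lemmas 14.16 and 14.17], in a thin collar we have $1-\delta S>0$ and
$$\nabla(-\delta)=\mathbf n,\qquad(-\delta)''=S(1-\delta S)^{-1}.$$
Diagonalizing $S$ and completing the square gives, for all $v,w$,
$$\langle S(1-\delta S)^{-1}v,v\rangle\ge\langle Sw,w\rangle-|v-w|^2/\delta.\tag{5}$$

Let $M=\sup_U|x|$ and $0<\gamma<1/(2M^2)$, and put $\phi=-\log\delta+\gamma|x|^2$. Its gradient $\mathbf n/\delta+2\gamma x$ is nonzero near $\partial U$.

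Write $a^*v=\sum\bar a_sv_s$. If $v\in H_x\phi$, then $\mathbf n^*v=-2\gamma\delta\,x^*v$. The vector $w=v-\mathbf n(\mathbf n^*v)$ lies in $H\rho$ at the nearest boundary point, and $|v-w|\le2\gamma\delta M|v|$. By (d),
$$\langle Sw,w\rangle+\langle S(wq),wq\rangle\ge0.$$
Moreover $\phi''\ge(-\delta)''/\delta+2\gamma$. Applying (5) to the pairs $(v,w)$ and $(vq,wq)$ yields
$$L_q\phi_x(v)\ge(4\gamma-8\gamma^2M^2)|v|^2.$$

So the hypotheses of Lemma 5.1 hold near $\partial U$ for all $q$. They are open conditions on the 2-jet of $\phi$. By a cutoff and Whitney approximation, we may therefore take $\phi$ to be a smooth exhaustion of $U$ that satisfies them outside a compact set.

The conclusion of Lemma 5.1 is open in $p$ and persists when $t$ increases. Hence one value of $t$ works on each compact set where the hypotheses hold. For an increasing function $\kappa$,
$$\operatorname{Lev}(\kappa\circ\phi\circ\tau)=\kappa'\Big(\operatorname{Lev}(\phi\circ\tau)+\frac{\kappa''}{\kappa'}\,|\partial(\phi\circ\tau)|^2\Big).$$
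Choose $\kappa$ convex, with $\kappa'>0$ and $\kappa''/\kappa'$ growing fast enough, and put $\Phi=\kappa\circ\phi\circ\tau$. ∎

**Lemma 5.3.** *Let $\Phi$ be $C^2$ near a point $p$ of a line $\ell\subset T$. Suppose that $\Phi|_\ell$ has a local maximum at $p$, and that $\operatorname{Lev}\Phi_p$ is positive definite on a hyperplane. Then there are holomorphic coordinates $\zeta$ centred at $p$ in which $\ell$ is the $\zeta_1$-axis, a holomorphic polynomial $G$ with $G(0)=0$, and constants $a,b,r>0$, such that*
$$\operatorname{Re}G\le\Phi-\Phi(p)-a|\zeta|^2+b|\zeta_1|^2\qquad(|\zeta|\le r).\tag{6}$$

*Proof.* The Levi form is nonpositive along $\ell$, so the hyperplane is transverse to $\ell$. Choose coordinates in which $\ell$ is the $\zeta_1$-axis and the hyperplane is $\zeta_1=0$. For large $b$, the form $\operatorname{Lev}\Phi_p+b|\zeta_1|^2$ is positive definite. Now use the Taylor expansion
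$$\Phi=\Phi(p)+\operatorname{Re}G+\operatorname{Lev}\Phi_p(\zeta)+o(|\zeta|^2).\qquad∎$$

### 5.3. Theorem B: (d) implies (a)

We use the following case of the Andreotti–Grauert theorem ([AG]; see also [D, Ch. IX, §4]).

> Let $X$ be a complex $N$-manifold with a smooth exhaustion $\Phi$ whose Levi form has at least $N-1$ positive eigenvalues on $\{\Phi\ge c_0\}$. Let $\mathcal L$ be a holomorphic line bundle, let $c>c_0$, and put $X_c=\{\Phi<c\}$. Then $H^2(X_c,\mathcal L)$ is finite dimensional, and $H^1(X,\mathcal L)\to H^1(X_c,\mathcal L)$ has dense image.

It has two standard consequences for smooth $\mathcal L$-valued forms.

* **(AG1)** The operator $\bar\partial$ on $(0,1)$-forms on $X_c$ has closed range, since its range has finite codimension in the closed forms. By the open mapping theorem, if $\bar\partial\alpha_s\to0$ in $C^\infty(X_c)$, then there are $\gamma_s\to0$ in $C^\infty(X_c)$ with $\bar\partial\gamma_s=\bar\partial\alpha_s$.
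* **(AG2)** Every $\bar\partial$-closed $(0,1)$-form on $X_c$ is a locally uniform limit of $\bar\partial$-closed forms defined on $X$. Exact forms are approximated by cutting off a primitive.

Take $X$ and $\Phi$ from Lemma 5.2, and $\mathcal L=\mathcal O(-m-2)$. For $Z\in\mathcal H(U)$ put $\mu(Z)=\max_{\ell_Z}\Phi$. This is a continuous exhaustion of $\mathcal H(U)$. By Lemma 2.2, it suffices to prove the following.

**Claim.** *Let $c_0<c_1<c=\mu(Z_0)$. There are holomorphic $m$-regular functions $f_s$ on $\mathcal H(U)$ that tend to $0$ uniformly on $\{\mu\le c_1\}$, while $f_s(Z_0)$ has a nonzero limit.*

Choose $p\in\ell_{Z_0}$ with $\Phi(p)=c$, and apply Lemma 5.3. Choose $\sigma>0$ and $0<\eta<r/2$ with
$$3\sigma\le\min(ar^2/4,\ c-c_1),\qquad b\eta^2\le\sigma.$$
Let $\chi$ be a cutoff supported in $|\zeta|<r$ and equal to $1$ on $|\zeta|\le r/2$. Let $\beta\ge0$ be a nonzero smooth radial function of $\zeta_1$, supported in $|\zeta_1|<\eta$. Let $e$ be a holomorphic frame of $\mathcal L$ on the coordinate ball. For $s=1,2,\dots$, put
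$$\alpha_s=\chi\,\exp(sG)\,\beta(\zeta_1)\,d\bar\zeta_1\otimes e,$$
extended by zero to $X$. These forms have three properties.

(i) By (6), $\operatorname{Re}G\le-2\sigma$ on $\operatorname{supp}\alpha_s\cap\{\Phi\le c_1\}$. So $\alpha_s\to0$ uniformly on $\{\Phi\le c_1\}$.

(ii) We have $\bar\partial\alpha_s=\bar\partial\chi\wedge\exp(sG)\beta\,d\bar\zeta_1\otimes e$. Its support lies in $\{|\zeta|\ge r/2,\ |\zeta_1|\le\eta\}$. On the part of this support inside $X_{c+\sigma}$, inequality (6) gives $\operatorname{Re}G\le\sigma-3\sigma+\sigma=-\sigma$. Derivatives contribute only powers of $s$, so $\bar\partial\alpha_s\to0$ in $C^\infty(X_{c+\sigma})$.

(iii) On $\ell_{Z_0}$ we have $e\otimes\vartheta=J(\zeta_1)\,d\zeta_1$, where $J$ is holomorphic, $\mathbb C^{m+1}$-valued and nowhere zero. By the mean value property,
$$P\alpha_s(Z_0)=J(0)\int\beta\,d\bar\zeta_1\wedge d\zeta_1.$$
This is nonzero and independent of $s$.

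By (ii) and (AG1), there are $\gamma_s\to0$ on $X_{c+\sigma}$ such that $\alpha_s-\gamma_s$ is $\bar\partial$-closed there. By (AG2), there are $\bar\partial$-closed forms $\omega_s$ on $X$ with $\omega_s-\alpha_s\to0$ uniformly on the compact set $\{\Phi\le c\}$. By (i) and (iii), the functions $f_s=P\omega_s$ satisfy the Claim. This completes the proof of Theorem B. ∎

### 5.4. Proof of Theorem C(2)

For large $t$, put $\Phi=(e^{t\rho}-1)\circ\tau$. It vanishes on $\ell_x$. By Lemma 5.1, Lemma 5.3 applies to it at some $p\in\ell_x$.

For $Z$ near $x$, the line $\ell_Z$ meets $\{\zeta_1=0\}$ transversally at a single point $p(Z)$ near $p$, and this point depends holomorphically on $Z$. Let $e$ be a local frame of $\mathcal O(-m-2)$. Where $G(p(Z))\ne0$, define
$$f(Z)=\operatorname{Res}_{p(Z)}\Big(\frac{e\otimes\vartheta}{\zeta_1G}\Big|_{\ell_Z}\Big)=\frac{J(Z)}{G(p(Z))}.$$
Here $J$ is holomorphic near $x$ and $J(x)\ne0$. Locally in $Z$, the residue is an integral of plane waves (2) over a fixed contour in $\mathbb P^1$. So $f$ is $m$-regular.

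For real $y\in U$ near $x$ we have $\tau(p(y))=y$. Hence (6) gives $\operatorname{Re}G(p(y))\le\Phi(p(y))<0$. So $f$ is defined on $U\cap B$ for a small ball $B$. Since $G(p(x))=0$, we have $|f(y)|\to\infty$ as $y\to x$. ∎

### 5.5. Two examples

For any real quadratic form $Q$, the set
$$\{\operatorname{Re}x_1+|x_1|^2+Q(x')+|x'|^4<0\}$$
is a bounded domain with smooth boundary.

* Take $Q=|x'|^2-\frac32(\operatorname{Re}x_2)^2$. The defining function is plurisubharmonic on every $V_q$, so (d) holds and Salač's hull is optimal. The domain is not linearly convex, because it meets its tangent quaternionic hyperplane at $0$.
* Take $Q=\langle x_2,i\rangle^2-\langle x_2,1\rangle^2$. The domain is pseudoconvex in $V_i$, so by (2) it is a domain of monogenicity. Condition (d) fails at $0$ for $q=j$, so its monogenic hull is not a domain of holomorphy. This disproves the second statement announced in [S].

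## 6. Proof of Theorem D

We construct a domain that is pseudoconvex in $V_i$ along one part of its boundary and in $V_j$ along the rest.

**The function $g$.** For $\xi=\xi_0+\xi_1i+\xi_2j+\xi_3k$, put
$$A=\xi_1^2-\xi_0^2,\qquad A'=\xi_2^2-\xi_0^2.$$
Then $L_iA=0$ and $L_jA'=0$. For $q=q_1i+q_2j+q_3k$, the means of $A$ and $A'$ over the circle $re^{q\theta}$ are $-r^2(1-q_1^2)/2$ and $-r^2(1-q_2^2)/2$.

Let $\kappa(s)=0$ for $s\le0$ and $\kappa'(s)=e^{-1/s}$ for $s>0$. Put $\psi(\xi)=\kappa(\log|\xi|)$. This function is smooth, vanishes for $|\xi|\le1$, and grows logarithmically. For every $q$ we have $L_q\psi\ge0$, and $L_q\psi$ is positive definite where $|\xi|>1$.

Choose a cutoff $\chi$ equal to $1$ for $|\xi|\le2$ and to $0$ for $|\xi|\ge3$. Put
$$g_0=\chi A+(1-\chi)A'+\tfrac18|\xi|^2+M\psi.$$
Fix $M$ so large that $L_ig_0$ and $L_jg_0$ are positive definite on the shell $2\le|\xi|\le3$. Then
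$$L_ig_0>0\ \text{ on }\{|\xi|\le3\},\qquad L_jg_0>0\ \text{ on }\{|\xi|\ge2\}.\tag{7}$$

If $q_1^2\le\frac12$, the mean of $g_0$ over $e^{q\theta}$ is at most $-\frac18$. Otherwise $q_2^2\le\frac12$, and for $r\ge3$ the mean over $re^{q\theta}$ is at most $-r^2/8+M\kappa(\log r)$. This is negative for a fixed large $r=r_0$.

Add to $g_0$ a smooth convex function that vanishes for $|\xi|\le r_0$ and grows faster than $|\xi|^2$. Call the sum $g_1$; it still satisfies (7). Put
$$g(x')=g_1(x_2)+|x_3|^2+\dots+|x_n|^2.$$
Then $g(0)=0$ and $g\to+\infty$ at infinity. The hypothesis of Lemma 4.1(2) holds for every $q$. Hence $0\in\mathcal E(D)$ for some circular $D\Subset U_g$ with centre $a=(-R,0)$.

**The domain.** Let
$$\rho=\operatorname{Re}x_1+\varepsilon|x_1|^2+g(x').$$
For small $\varepsilon>0$, we have $\rho<0$ on $D\cup[a,0)$. By Sard's theorem, we may also arrange that $1/(4\varepsilon)$ is a regular value of $g$. Then $0$ is a regular value of $\rho$. Let $U$ be the component of $\{\rho<0\}$ containing $D$. It is bounded, it has smooth boundary, and $0\in\partial U$.

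By (7), near each point $\rho$ is strictly plurisubharmonic on $V_q$, for $q=i$ or $q=j$.

*Property 1.* The Laplacian of $u\mapsto\rho(x+vu)$ at $u=0$ is $L_q\rho_x(v)+L_q\rho_x(vq')$, where $q'\in\mathbb S$ is orthogonal to $q$. So $\rho$ is strictly $\mathbb H$-plurisubharmonic, and $-\log(-\rho)$ is the required exhaustion.

*Property 2.* For a small ball $B$ about a boundary point, $U\cap B$ is a pseudoconvex domain in $V_q$, with $q=i$ or $q=j$. It is therefore holomorphically convex. By Lemma 2.2, it carries a holomorphic function $G$ with no real analytic continuation. The function $Ge_q$ is $m$-regular by (2).

*Property 3.* This is Lemma 4.2. ∎
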